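# One price for all bidders: a short proof of the price of anarchy bounds for multi-unit auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Keijzer, Markakis, Schäfer and Telelis bounded the Bayesian price of anarchy of the discriminatory and uniform price auctions, for submodular and subadditive bidders, under both standard and uniform bidding. We give a self-contained proof of their main theorem in about a page. We test every bidder's equilibrium condition at one common price, add the resulting inequalities, and integrate once. The proof recovers the submodular bounds $e/(e-1)$ and $3.1462$. With no extra work, it improves the subadditive bounds under uniform bidding from $3.1640$ to $2.5415$ and from $6.2924$ to $4.7154$.

## 1. Model and results

### Model

We use the model of [1]. There are $k$ identical units. Bidder $i$ has a nondecreasing valuation $v_i:\{0,\dots,k\}\to\mathbb R_{\ge0}$ with $v_i(0)=0$. Valuations are drawn independently from known priors. A valuation is *submodular* if it is concave, and *subadditive* if $v(x+y)\le v(x)+v(y)$ whenever $x+y\le k$.

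Under *standard bidding*, bidder $i$ submits marginal bids $b_i(1)\ge\dots\ge b_i(k)\ge0$. Under *uniform bidding*, she offers a single price $t$ for up to $q$ units, that is, the vector $(t,\dots,t,0,\dots,0)$. The $k$ highest marginal bids each win a unit. A bidder's own bids are accepted in order, and ties between bidders are broken arbitrarily. It will not matter whether zero bids are served.

In the *discriminatory auction*, each bidder pays her winning bids. In the *uniform price auction*, she pays the highest losing bid for each unit she wins. Utility is value minus payment.

As in [1], bids in the uniform price auction must satisfy *no overbidding*: $\sum_{j\le s}b_i(j)\le v_i(s)$ for all $s$. No such restriction is imposed in the discriminatory auction.

Let $\mathrm{OPT}<\infty$ be the expected optimal welfare.

**Theorem 1.** *Let $c=1$ if the valuations are submodular and $c=2$ if they are subadditive. Let $z_c>1$ solve $z-\ln z=1+1/c$. Under standard or uniform bidding, the expected welfare $W$ of every mixed Bayes–Nash equilibrium satisfies*

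$$
\mathrm{OPT}\le \frac{W}{1-e^{-1/c}}\quad\text{(discriminatory)},
\qquad
\mathrm{OPT}\le c\,z_c\,W\quad\text{(uniform price)}.
$$

### Previous results

The main theorem of de Keijzer et al. [1, Theorem 3] improved on bounds of Syrgkanis and Tardos [2]. It consists of the first two columns of bounds below, valid for both bidding interfaces.

| Auction | Submodular, [1] and here | Subadditive, [1] | Subadditive, here |
|---|---|---|---|
| Discriminatory | $\frac e{e-1}\approx1.5820$ | $\frac{2e}{e-1}\approx3.1640$ | $\frac1{1-e^{-1/2}}\approx2.5415$ |
| Uniform price | $z_1\approx3.1462$ | $2z_1\approx6.2924$ | $2z_2\approx4.7154$ |

Since $z_1e^{-z_1}=e^{-2}$, the number $z_1$ is the Lambert function value $-\mathcal W_{-1}(-e^{-2})$ that appears in [1]. Also $z_2<z_1$ and $\frac1{1-e^{-1/2}}=(1+e^{-1/2})\frac e{e-1}<\frac{2e}{e-1}$. So Theorem 1 implies all of [1, Theorem 3].

For standard bidding only, [1, Theorem 4] gives the subadditive bounds $2$ and $4$, using a method of Feldman, Fu, Gravin and Lucier [3]. Christodoulou, Kovács, Sgouritsa and Tang [4] showed that this bound of $2$ is tight. They also gave a second proof of the submodular bound $e/(e-1)$. Van Beek, Brokkelkamp and Schäfer [5] extended the smoothness argument of [1] to hybrid payment rules.

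Sharper bounds are known for the uniform price auction with submodular bidders under *complete information*. The tight value is about $2.188$ for pure equilibria [6], and also for coarse correlated equilibria under uniform bidding [7].

### What is new

1. **A simpler proof of the whole main theorem of [1].** One argument (Section 2) covers both payment rules, both interfaces and both valuation classes. It uses no external result. Section 4 compares it with the earlier proofs.
2. **Better subadditive bounds under uniform bidding.** Improving these two bounds was posed as an open problem in the conclusion of [1]. To our knowledge, they had not been improved before.

For completeness, Section 3 gives a short proof of the companion bounds $2$ and $4$. That section streamlines the method of [3, 1], and we claim no new idea there.

## 2. Proof of Theorem 1

Fix an equilibrium. Let $b$ be its random bid profile, with randomness over both valuations and strategies. Let $\beta_1\le\dots\le\beta_k$ be the $k$ highest marginal bids in $b$. Let $U$ be the bidders' total expected utility, and put

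$$
R=\mathbb E\sum_{j=1}^k\beta_j,\qquad S(t)=\#\{j:\beta_j<t\}.
$$

Think of $S(t)$ as the supply available at price $t$. We use two facts about deviations.

**(A)** *If a bidder switches to a vector $a$ with $a(j)>\beta_j$, then her first $j$ bids win.* Otherwise all $k$ winning bids would exceed $\beta_j$, although at most $j-1$ of them are hers and at most $k-j$ opposing bids exceed $\beta_j$.

**(B)** *The expected equilibrium utility $U_i(v)$ of bidder $i$ with valuation $v$ satisfies $U_i(v)\ge\mathbb E_b\,u_i^v(a,b_{-i})$ for every bid $a$ allowed to her.* Here $u_i^v$ is her utility, and $b$ has its unconditional distribution. This is the equilibrium condition, because by independence the event $v_i=v$ does not affect the distribution of $b_{-i}$.

### Step 1. How many units to request at price $t$

Fix a price $t>0$ and a bidder $i$ with valuation $v$. Define her surplus and its maximum by

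$$
\varphi(s)=v(s)-ts,\qquad M=M_v(t)=\max_{0\le s\le k}\varphi(s)\ge0 .
$$

Let $q$ be **the least quantity with $\varphi(q)\ge M/c$**. We claim that

$$
\varphi(s)\ \ge\ \frac sk\cdot\frac Mc\qquad\text{for }0\le s\le q. \tag{1}
$$

This is trivial for $s=0$, so let $1\le s\le q$.

- If $c=1$, then $\varphi$ is concave, so $\varphi(s)\ge\frac sq\varphi(q)\ge\frac skM$.
- If $c=2$, then $\varphi$ is subadditive. Write a maximizer of $\varphi$ as $ms+r$ with $0\le r<s$, so that $M\le m\varphi(s)+\varphi(r)$. Since $r<q$, we have $\varphi(r)<M/2$. Hence $m\varphi(s)>M/2$, and $m\le k/s$ gives (1).

### Step 2. Every bidder tries the same price

Let the bidder deviate by offering $t$ for up to $q$ units. This bid is uniform. It does not overbid, because $\varphi(s)\ge0$ for $s\le q$ by (1) and $v$ is nondecreasing.

Suppose $y$ of these $q$ bids win. Under either payment rule she pays at most $ty$, so her utility is at least $\varphi(y)$. By (A), either $y=q$ or $y\ge S(t)$. The choice of $q$ in the first case, and (1) in the second, give

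$$
\varphi(y)\ge \frac{S(t)}k\cdot\frac Mc .
$$

Therefore, by (B),

$$
U_i(v)\ \ge\ \frac{\mathbb E S(t)}{ck}\,M_v(t).
$$

For any valuation profile with optimal allocation $(x_i)$, we have

$$
\sum_iM_{v_i}(t)\ \ge\ \sum_i\bigl(v_i(x_i)-tx_i\bigr)\ \ge\ \sum_i v_i(x_i)-kt .
$$

Summing over bidders and averaging over valuations gives

$$
\boxed{\,U\ \ge\ \frac{\mathbb E S(t)}{ck}\,\bigl(\mathrm{OPT}-kt\bigr)\quad\text{for every }t>0.\,} \tag{2}
$$

### Step 3. Integrate

We may assume $\mathrm{OPT}>0$. Fix $z>1$ and define $T$ by $kT=(1-1/z)\,\mathrm{OPT}$. By the definition of $S$,

$$
\int_0^TS(t)\,dt=\sum_j\max\{T-\beta_j,0\}\ \ge\ kT-\sum_j\beta_j .
$$

Taking expectations and using (2),

$$
\Bigl(1-\frac1z\Bigr)\mathrm{OPT}-R\ \le\ \int_0^T\frac{ckU}{\mathrm{OPT}-kt}\,dt\ =\ cU\ln z. \tag{3}
$$

*Discriminatory auction.* Here $R$ is the expected revenue, so $W=U+R$. With $z=e^{1/c}$, inequality (3) reads $(1-e^{-1/c})\,\mathrm{OPT}\le W$.

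*Uniform price auction.* Here $U\le W$ because payments are nonnegative, and $R\le W$ by no overbidding. With $z=z_c$, inequality (3) gives

$$
\frac{z_c-1}{z_c}\,\mathrm{OPT}\ \le\ (1+c\ln z_c)\,W\ =\ c\,(z_c-1)\,W .
$$

Thus $\mathrm{OPT}\le cz_cW$. ∎

## 3. The companion bounds for standard bidding

This section is not needed for Theorem 1. It completes the proof of every bound in [1, Table 1].

**Theorem 2** ([1, Theorem 4]). *With subadditive valuations and standard bidding, every mixed Bayes–Nash equilibrium satisfies $\mathrm{OPT}\le2W$ in the discriminatory auction and $\mathrm{OPT}\le4W$ in the uniform price auction.*

*Proof.* Keep the notation of Section 2. Fix a bidder $i$, a valuation $v$, a quantity $x\in\{0,\dots,k\}$ and $\varepsilon>0$. Let $\gamma$ be an independent copy of $\beta=(\beta_1,\dots,\beta_k)$, and put

$$
y=\#\{j\le x:\gamma_{x+1-j}\ge\beta_j\}.
$$

Exchanging $\beta$ and $\gamma$ turns $y$ into the identically distributed variable $y'=\#\{j\le x:\beta_j\ge\gamma_{x+1-j}\}$. Since $y'\ge x-y$, we have $v(y)+v(y')\ge v(x)$. Hence $\mathbb E\,v(y)\ge v(x)/2$.

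Put $a(j)=\gamma_{x+1-j}+\varepsilon$ for $j\le x$, and $A(s)=\sum_{j\le s}a(j)$. Choose $r\in\{0,\dots,x\}$ maximizing $A(r)-v(r)$. Comparing with $r=0$ shows that $A(r)\ge v(r)$. Let the bidder deviate to

$$
\bigl(a(r+1),\dots,a(x),0,\dots,0\bigr).
$$

This vector is nonincreasing and independent of $b$. It does not overbid, because for $s\le x-r$,

$$
A(r+s)-A(r)\le v(r+s)-v(r)\le v(s).
$$

By monotonicity, the indices counted by $y$ are $1,\dots,y$. So if $y>r$, her $(y-r)$-th bid is $a(y)>\beta_y\ge\beta_{y-r}$, and by (A) she wins at least $y-r$ units. Her value is therefore at least $v(y)-v(r)$, a bound that holds trivially when $y\le r$. She pays at most $A(x)-A(r)\le A(x)-v(r)$. Thus her utility is at least $v(y)-A(x)$.

The $x$ smallest entries of $\gamma$ make up at most an $x/k$ fraction of its sum, so $\mathbb E A(x)\le xR/k+x\varepsilon$. Applying (B), averaging over $\gamma$ and letting $\varepsilon\to0$ gives

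$$
U_i(v)\ge \frac{v(x)}2-\frac{xR}k\qquad\text{for every }x .
$$

For each valuation profile, take $x$ to be bidder $i$'s optimal quantity. Summing over bidders and averaging gives $U+R\ge\mathrm{OPT}/2$. Finally, $U+R=W$ in the discriminatory auction and $U+R\le2W$ in the uniform price auction. ∎

## 4. Comparison with earlier proofs

The proof of the main theorem in [1] has three components. The table shows what replaces each of them.

| In [1] | Here |
|---|---|
| Lemma 3 builds a randomized bid for each bidder and valuation profile, with a tuned density and a scale set by her optimal allocation. Its utility is computed by splitting an integral at every point where the allocation changes, and telescoping. | The deviation is deterministic and depends only on $t$ and the bidder's own valuation. Its analysis has two cases: $y=q$ or $y\ge S(t)$. |
| Theorem 5 converts these profile-dependent deviations into a Bayesian guarantee. It charges each bidder's partial sum of opposing bids to the winning bids. | All bidders share the factor $\mathbb ES(t)/k$, so their inequalities simply add. No charging argument is needed. |
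| Lemma 4 approximates a subadditive valuation by a linear one, using a case analysis and a further quoted inequality. | One division with remainder, in Step 1. |

The alternative proof in [4, Section 7] also avoids randomized deviations, by choosing for each bidder a good pure bid against the price distribution she faces. It still proceeds bidder by bidder, and it covers only the submodular discriminatory case. The later analyses [5, 7] build on smoothness inequalities, and [7] adds a linear program over per-bidder statistics.

The simplification here comes from **summing over bidders before integrating**. A common price makes this possible. Inequality (2) says that the whole market behaves like one bidder in a single-item first-price auction: she has value $\mathrm{OPT}$, wins with probability $\mathbb ES(t)/k$ when she bids $kt$, and can never earn more than $cU$. By the time any calculus is done, bidders, valuations and allocations have disappeared from the argument.

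The better constants come from the same change. The linear approximation in [1] halves the value but not the price, which leaves a surplus of $v(x)/2-tx$. Fixing the price first lets us apply subadditivity to the surplus itself, which leaves $(v(x)-tx)/2$.

**Credit for ingredients.** The logarithmic integral in (3) is the familiar single-item first-price calculation [2, 4, 8]. Bounding the optimum by $kt$ plus the bidders' surpluses at price $t$ is standard in prophet inequalities and posted pricing [9, 10]; see [11] for posted prices in multi-unit markets. Division with remainder is the classical tool for subadditive sequences, as in Fekete's lemma. Our contribution is the market-wide inequality (2), together with the choice of $q$ that makes it hold for subadditive bidders.
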